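# Generalized Turán numbers with prescribed real exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathrm{ex}(n,H,F)$ be the maximum number of copies of $H$ in an $n$-vertex graph with no subgraph $F$. Gerbner showed in 2023 that its exponent is always an integer when $F=tK_r$. Hou and Yang showed in 2026 that every rational number $\alpha\ge1$ is the exponent of some pair $H,F$. We prove that exponents need not be rational, and that they can be prescribed almost freely. For every real $\alpha\ge 1$ that is computable in subexponential time, there is a graph $H$ with $\mathrm{ex}(n,H,K_4\cup C_4)=\Theta(n^\alpha)$. This covers $e$, $\pi$ and all algebraic numbers $\alpha\ge1$. For $\alpha\ge6$, the forbidden graph can be $C_4$. We also prove an analogue for hypergraph Turán numbers.

## 1 Introduction

The Turán number $\mathrm{ex}(n,F)$ is the maximum number of edges of an $n$-vertex graph that does not contain $F$. Erdős and Simonovits (see [8]) made two conjectures about its order of magnitude. The first says that for every rational $\alpha\in[1,2]$, some graph $F$ has $\mathrm{ex}(n,F)=\Theta(n^\alpha)$. The second says that every graph has a rational exponent. Bukh and Conlon [4] proved the first conjecture for finite families. A proof for single graphs was found in 2026 by GPT-6 Astra, see [1, 5].

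Alon and Shikhelman [2] began the general study of $\mathrm{ex}(n,H,F)$, where copies of $H$ are counted in place of edges. We call $\alpha$ the *exponent* of the pair $H,F$ if $\mathrm{ex}(n,H,F)=\Theta(n^\alpha)$. Gerbner and Palmer [11] conjectured that every rational $\alpha\ge1$ is an exponent. After results for finite forbidden families (see [6] and its references), Hou and Yang [14] proved this conjecture, with both graphs depending on $\alpha$.

This leaves the counterpart of the second conjecture: must the exponent be rational, and if not, which real numbers occur? For some $F$ there are very few possibilities. Gerbner [9] proved that the exponent is an integer when $F=tK_r$, the union of $t$ vertex-disjoint cliques. He also determined the exponent when $F=K_{2,t}$ and $H$ is a tree [10]. We know of no pair of graphs in the literature with an irrational exponent.

Call a real number $\alpha$ *quickly computable* if some Turing machine, given $k$, finds an integer within distance $1$ of $2^k\alpha$ in time $2^{o(k)}$. All real algebraic numbers, as well as $e$, $\pi$ and $\log_23$, are computable even in time polynomial in $k$ (see [15]). Our main result concerns the vertex-disjoint union $K_4\cup C_4$, which is $2K_4$ with two edges removed.

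**Theorem 1.1.** *For every quickly computable $\alpha\ge1$ there is a connected graph $H$ with $\mathrm{ex}(n,H,K_4\cup C_4)=\Theta(n^\alpha)$.*

Thus exponents can be irrational and even transcendental. For rational $\alpha$, the theorem strengthens that of Hou and Yang, since one forbidden graph serves for all exponents. For large $\alpha$ we can forbid a complete bipartite graph instead.

**Theorem 1.2.** *Let $2\le s\le t$. For every quickly computable $\alpha\ge s(s+1)$ there is a graph $H$ with $\mathrm{ex}(n,H,K_{s,t})=\Theta(n^\alpha)$.*

Frankl [7] proved that every rational $\alpha\ge1$ is the exponent of the ordinary Turán number of a finite family of hypergraphs. Our method extends this as well.

**Theorem 1.3.** *For every quickly computable $\alpha\ge1$ there are an integer $r$ and a finite family $\mathcal F$ of $r$-uniform hypergraphs, each with at most three edges, such that $\mathrm{ex}(n,\mathcal F)=\Theta(n^\alpha)$.*

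Some bound on the computation time is necessary in Theorem 1.1, by the following simple observation. Its first assertion is known, see [6].

**Proposition 1.4.** *If $\mathrm{ex}(n,H,F)=\Theta(n^\alpha)$, then $\alpha=0$ or $\alpha\ge1$. Moreover, $\alpha$ is computable in triply exponential time.*

We do not close the gap between the two time bounds. Our graphs $H$ are large, so we obtain nothing about the original case $H=K_2$.

The starting point is the argument of [9]. When disjoint cliques are forbidden, a bounded set meets all the cliques. Some vertices of a copy of $H$ therefore have only $O(1)$ possible positions, and the others are counted freely. We pin down three vertices of $H$ in the same way. In our setting, however, a common neighbor of two placed vertices also has only $O(1)$ positions. Together these two facts let us impose arbitrary functional dependencies on the rest of $H$. We then design dependencies that compute the digits of $1/\alpha$.

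Several other ideas are borrowed. Entropy bounds under functional dependencies come from [12, 13]. Gluing conditionally independent copies of a distribution is due to Zhang and Yeung [20], and Matúš [18] used it to prove infinite sequences of inequalities. Li [17] and Kühne and Yashfe [16] encoded computation in entropy constraints to prove undecidability results. We make a machine reversible by recording its history, as Bennett [3] does.

## 2 Proofs

A *system* is a finite set $V$ of columns together with a set of *dependencies* $A\to v$, where $\emptyset\ne A\subseteq V$ and $v\in V$. A *table* of the system is a finite set of rows $(z_v)_{v\in V}$ such that, for each dependency $A\to v$, any two rows that agree on $A$ also agree on $v$. All three theorems will follow from the next statement.

**Proposition 2.1.** *For every quickly computable $\alpha\ge1$ there is a system with the following properties.*

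*(a) A table in which each column takes at most $n$ values has at most $n^\alpha$ rows.*

*(b) For every $n$ there is a table with $\Omega(n^\alpha)$ rows in which each column, and the left side of each dependency, takes at most $n$ values.*

We need some notation. A *random row* is a random tuple $Z=(Z_v)_{v\in V}$ whose support is a table. We write $h$ for entropy in bits and $I$ for mutual information, and we abbreviate $h(Z_A)$ to $h(A)$. A random row is *linear* if its entries are linear functions of a uniformly random vector over $\mathbb F_2$. In that case $Z_A$ takes exactly $2^{h(A)}$ values.

A *form* is a rational linear combination of the quantities $h(A)$. Its *norm* is the sum of the absolute values of its coefficients. An *error function* is the maximum of finitely many expressions $I(Z_A;Z_B\mid Z_C)$. Each of these is a form of norm at most $4$.

We first show that systems can imitate equations between functions on words. Let $\Lambda$ be a finite alphabet, and let $f_1,f_2,\dots$ be finitely many unknown functions on the set $\Lambda^*$ of words. A *word equation* requires one of the following to hold for all $w\in\Lambda^*$, where $a\in\Lambda$ and the indices are distinct:

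$$\text{(E1) } f_l(w)=f_i(w)+f_j(w),\qquad \text{(E2) } f_j(w)=f_i(aw),\qquad \text{(E3) } f_j(w)=f_i(wa).$$

An *integer solution* consists of finitely supported functions with nonnegative integer values. We put $\|f\|=\sum_w(|w|+1)f(w)$ and denote the empty word by $\emptyset$.

**Lemma 2.2.** *For every finite list of word equations there are a system, an error function $\varepsilon$, and forms $\lambda_i$ of norm at most $2$ such that the following hold.*

*(a) For every integer solution there is a linear random row with $\varepsilon=0$, $\lambda_i=f_i(\emptyset)$ for all $i$, and $h(V)=2\sum_i\|f_i\|$.*

*(b) For every random row there are bounded functions $\mu_i:\Lambda^*\to[0,\infty)$ with $\mu_i(\emptyset)=\lambda_i$ that satisfy each equation at each word $w$ up to an error of $2(|w|+1)\varepsilon$.*

*Proof.* Take an integer solution. Let $M_i$ be the vector space over $\mathbb F_2$ whose basis consists of the triples $(w,c,p)$ with $1\le c\le f_i(w)$ and $0\le p\le|w|$. For $a\in\Lambda$, let $T_a$ be the linear map that sends $(w,c,p)$ to $(w,c,p+1)$ if the $(p+1)$st letter of $w$ is $a$, and to $0$ otherwise. Let $B_i$ be the span of the basis vectors with $p=0$. Let $\omega_i$ be the coordinate projection onto the span of those with $p=|w|$.

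To each equation we assign two triples $(M,B,\omega)$ and $(M',B',\omega')$ and a linear map $\phi:M\to M'$.

- For (E1), take the direct sum of $(M_i,B_i,\omega_i)$ and $(M_j,B_j,\omega_j)$, and take $(M_l,B_l,\omega_l)$. The map $\phi$ is a bijection between the bases that preserves $w$ and $p$.
- For (E2), take $(M_j,B_j,\omega_j)$ and $(M_i,T_aB_i,\omega_i)$. Let $\phi(w,c,p)=(aw,c,p+1)$.
- For (E3), take $(M_i,B_i,\omega_iT_a)$ and $(M_j,B_j,\omega_j)$. Let $\phi(wa,c,p)=(w,c,p)$ for $p\le|w|$, and let $\phi$ send all other basis vectors to $0$.

In each case, inspecting the basis vectors gives

$$\phi T_b=T_b\phi\ \text{ for all } b\in\Lambda,\qquad \phi(B)=B',\qquad \ker\omega=\ker(\omega'\phi).\tag{1}$$

Choose $X_i\in M_i$ uniformly and independently. Let $J_i$ be the coset $X_i+B_i$, and let $O_i=\omega_iX_i$. For each equation, the $X_i$ provide independent uniform vectors $X\in M$ and $X'\in M'$, and we put

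$$J=X+B,\quad O=\omega X,\quad J'=X'+B',\quad O'=\omega'X',\quad D=X'-\phi X.$$

We call the collection of all these variables a *side*. A *model* consists of two independent sides $U^0,U^1$, distinguished by superscripts modulo $2$, together with the variables

$$Y_a^\sigma=\big(X_i^{\sigma+1}-T_aX_i^\sigma\big)_i\qquad(a\in\Lambda,\ \sigma\in\{0,1\}).$$

The names of the variables do not depend on the solution, and they are the columns of our system. We impose every dependency that holds in all models. We let $\varepsilon$ be the maximum of all conditional mutual informations that vanish in all models. Finally, let $\lambda_i=\frac12\sum_\sigma h(O_i^\sigma\mid J_i^\sigma)$. In a model we have $\lambda_i=\dim\omega_i(B_i)=f_i(\emptyset)$, so (a) holds.

We will use the following properties of models.

(i) $Y_a^\sigma$ is independent of $U^\sigma$.

(ii) If $P$ is one of $X_i,X,X',D$, then $P^\sigma$ and $Y_a^\sigma$ determine $P^{\sigma+1}$. For $D$, this holds because $\phi$ commutes with $T_a$.

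(iii) Given $D$, the variables $O$ and $O'$ determine each other. Indeed, $O'=\omega'D+\omega'\phi X$, and (1) applies.

(iv) $I(X;J',D\mid J)=I(X';J,D\mid J')=0$. Indeed, $D$ is independent of $X$, and $(J,D)$ determines $J'$. Given $(J,D)$, the vector $X$ is uniform on $J$, so $X'$ is uniform on $J'$ because $\phi(B)=B'$.

To prove (b), let $Z$ be any random row and fix $\sigma$. We build a sequence $Z_1,Z_2,\dots$ of copies of $Z$. Start with $Z_1$, and let $U[0]$ be its side $\sigma$. Once $Z_t$ is chosen, let $U[t]$ be its side $\sigma+t$. Sample $Z_{t+1}$ from the distribution of $Z$ conditioned on side $\sigma+t$ being $U[t]$, conditionally independently of everything earlier. For a variable $P$ of a side, write $P[t]$ for its value in $U[t]$.

Given a word $w=a_1\dots a_m$, let $Y_t$ be the entry $Y_{a_t}^{\sigma+t-1}$ of $Z_t$, and let $Y=(Y_1,\dots,Y_m)$. Define

$$\mu^\sigma(J,O;w)=h\big(O[m]\mid J[0],Y\big),$$

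and use the same notation for other pairs of variables. Put $\mu_i^\sigma(w)=\mu^\sigma(J_i,O_i;w)$ and $\mu_i=(\mu_i^0+\mu_i^1)/2$. Then $0\le\mu_i\le h(V)$ and $\mu_i(\emptyset)=\lambda_i$.

By the construction and (i),

$$I\big(Z_1,\dots,Z_{t-1},U[t-1];\,Y_t\big)=I\big(U[t-1];Y_t\big)\le\varepsilon.\tag{2}$$

The chain rule then gives $I(U[0];Y)\le m\varepsilon$. We will combine this with the general inequality

$$I(P;Q\mid R,Y)\le I(P;Q\mid R)+I(P,Q,R;Y).\tag{3}$$

**Claim.** *For each equation, $|\mu^\sigma(J,O;w)-\mu^\sigma(J',O';w)|\le(m+1)\varepsilon$.*

*Proof.* By (ii), $O[m]$ is a function of $(X[0],Y)$. Hence (iv) and (3) give

$$I\big(O[m];J'[0],D[0]\mid J[0],Y\big)\le(m+1)\varepsilon.$$

Also, $(D[0],Y)$ determines $D[m]$, so (iii) gives

$$h\big(O[m]\mid J[0],J'[0],D[0],Y\big)\le h\big(O'[m]\mid J'[0],Y\big).$$

Adding these inequalities proves one direction. The other follows by exchanging the primed and unprimed variables. ∎

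It remains to treat the three types of equations.

For (E1), the primed term of the Claim is $\mu_l^\sigma(w)$. The unprimed term is $h(O_i[m],O_j[m]\mid J_i[0],J_j[0],Y)$, which is at most $\mu_i^\sigma(w)+\mu_j^\sigma(w)$. The pair $(O_i[m],J_i[0])$ is a function of $(X_i[0],Y)$, and similarly for $j$. So the unprimed term falls short of this sum by at most $I(X_i[0];X_j[0]\mid Y)$. This is at most $(m+1)\varepsilon$ by (3).

For (E2), consider the word $aw$. Put $W=(J_i[0],Y_1)$ and $Y'=(Y_2,\dots,Y_{m+1})$. In a model, given $(J_i^\sigma,Y_a^\sigma)$, the vector $X_i^{\sigma+1}$ is uniform on a coset of $T_aB_i$. Therefore $W$ determines $J'[1]$, and $I(X_i[1];W\mid J'[1])\le\varepsilon$. The sequence $Z_2,Z_3,\dots$ is distributed as the sequence built for $\sigma+1$. Thus

$$\mu^{\sigma+1}(J',O';w)-\mu_i^\sigma(aw)=I\big(O_i[m+1];W\mid J'[1],Y'\big)\le I\big(X_i[1];W\mid J'[1],Y'\big).$$

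By (2) we have $I(Z_1;Y')\le m\varepsilon$. So (3) shows that this nonnegative difference is at most $(m+1)\varepsilon$. The Claim compares its first term with $\mu_j^{\sigma+1}(w)$.

For (E3), consider the word $wa$. Given $Y_{m+1}$, the variables $O_i[m+1]$ and $O[m]$ determine each other. Hence $\mu_i^\sigma(wa)=h(O[m]\mid J[0],Y,Y_{m+1})$. By (2), this differs from $\mu^\sigma(J,O;w)$ by at most $\varepsilon$. The Claim compares the latter with $\mu_j^\sigma(w)$.

In each case the total error is at most $2(m+1)\varepsilon$. Averaging over $\sigma$ proves (b). ∎

Next we use word equations to run a computation.

**Lemma 2.3.** *Let $\rho\in(0,1)$ be quickly computable, and let $k$ be sufficiently large. Then there is a rational $\rho_0$ with $\xi:=2^{4k}(\rho_0-\rho)\in[1,3]$, and there are a system, an error function $\varepsilon$, and forms $x,y$ of norm at most $2$, such that the following hold.*

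*(a) Every random row satisfies $y\le\xi x+2^k\varepsilon$.*

*(b) For every integer $N\ge1$ there is a linear random row with $x=N$, $y\ge\xi N-12$, $\varepsilon=0$ and $h(V)=2^kN$.*

*Proof.* In time $2^{o(j)}$ we can compute an integer $n_j$ with $1\le n_j-4^j\rho\le3$. Put $\rho_0=n_{2k}/4^{2k}$ and $b_j=4n_{2k+j-1}-n_{2k+j}$. Then $\xi\in[1,3]$, each $b_j$ is an integer between $1$ and $11$, and telescoping gives

$$\xi=\sum_{j\ge1}b_j4^{-j}.$$

A *queue machine* has a finite set $Q$ of states and stores a word over a finite alphabet $\Gamma$. In state $q$ it removes the first letter $a$, appends a nonempty word $u$, and moves to a state $q'$. Here $u$ and $q'$ depend only on $(q,a)$. Such machines simulate Turing machines with polynomial slowdown, using one pass through the word for each step (they are the clockwise machines of [19]). We allow an instruction to announce a digit from $\{1,\dots,11\}$.

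Fix a queue machine, independent of $k$, that behaves as follows. On a nonempty input of length $O(k)$ encoding $k$, it announces $b_1,b_2,\dots$ in order, and it announces $b_j$ within $2^{o(k+j)}$ steps.

We make this machine reversible. Let $E=(Q\times\Gamma)\cup\{*\}$ be a set of new letters, called *marks*, and let $\Lambda$ be the disjoint union of $Q$, $\Gamma$ and $E$. Consider the following finitely many rules, in which $w$ stands for an arbitrary word:

$$q\,a\,w\mapsto q'\,w\,u\,e\quad\text{for each instruction, where } e=(q,a);$$

$$q\,e\,w\,e'\mapsto q\,w\,e'\,e\quad\text{for all } q\in Q \text{ and } e,e'\in E.$$

A rule of the first kind announces the digit of its instruction, if there is one. Let $w_0$ consist of the initial state, the input, and $*$. The rules generate an infinite sequence $w_0\mapsto w_1\mapsto\cdots$ that follows the machine. Between two instructions, they move the leading marks to the end.

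At most one rule applies to any word. Every word arises from at most one application of a rule, since its first letter and last two letters identify the rule. The word $w_0$ arises from none. Hence the $w_t$ are distinct, and whenever $v\mapsto v'$, either both words belong to the sequence or neither does.

Let $t_0=0$, and let $w_{t_j}$ be the word produced when $b_j$ is announced. After $m$ instructions the word has length $O(k+m)$, so moving the marks causes only polynomial slowdown. Consequently

$$L_j:=\sum_{t\le t_j}(|w_t|+1)\le2^{o(k+j)},\qquad S:=\sum_{j\ge1}2^{-j}L_j\le2^{o(k)}.$$

We impose conditions on two functions $f,g$ on $\Lambda^*$. For every application $v\mapsto v'$ of a rule, we require

$$\begin{aligned}f(v')&\le f(v), & g(v)&\le g(v') &&\text{if no digit is announced},\\ 2f(v')&\le f(v), & 2g(v)&\le g(v')+bf(v') &&\text{if } b \text{ is announced}.\end{aligned}\tag{4}$$

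These conditions can be written as finitely many word equations. For a fixed rule, each of $f(v),f(v'),g(v),g(v')$ is a function of $w$ obtained by repeated use of (E2) and (E3). Using new unknowns, we can produce it as often as needed. We form the sums by (E1), and we turn each inequality into an equation with one more nonnegative unknown.

We also add $2|w_0|$ equations of type (E2), which produce the functions $w\mapsto f(w_0w)$ and $w\mapsto g(w_0w)$. Apply Lemma 2.2, and let $x$ and $y$ be the forms belonging to these two functions.

To prove (a), take a random row. Lemma 2.2(b) gives bounded nonnegative functions $f,g$ that satisfy (4) up to an error of $c(|v'|+1)\varepsilon$, where $c$ depends only on the machine. Put $x_j=f(w_{t_j})$ and $y_j=g(w_{t_j})$. Following the sequence $(w_t)$, we obtain

$$x_j\le2^{-j}x_0+cL_j\varepsilon,\qquad y_{j-1}\le\tfrac12(y_j+b_jx_j)+cL_j\varepsilon.$$

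Since $g$ is bounded, iterating the second inequality gives

$$y_0\le\sum_{j\ge1}2^{-j}b_jx_j+2cS\varepsilon\le\xi x_0+13cS\varepsilon.$$

The added equations show that $|x-x_0|$ and $|y-y_0|$ are at most $2|w_0|^2\varepsilon$. Thus $y\le\xi x+(13cS+8|w_0|^2)\varepsilon$. This implies (a) for large $k$.

To prove (b), put $x_j=\lfloor N/2^j\rfloor$. Let $y_j=0$ when $2^j>N$, and define the earlier terms by $y_{j-1}=\lfloor(y_j+b_jx_j)/2\rfloor$. Downward induction gives $y_j\le4N/2^j$, and

$$y_0\ge\sum_{j\ge1}2^{-j}(b_jx_j-1)\ge\xi N-12.$$

Set $f(w_t)=x_j$ and $g(w_t)=y_j$ for $t_j\le t<t_{j+1}$, and let both functions vanish on all other words. Then (4) holds, and $\|f\|+\|g\|\le10SN$.

The resulting integer solution has $O(k)$ unknowns, each with $\|f_i\|=O(SN)$. Lemma 2.2(a) therefore gives a linear random row with $x=N$, $y=y_0$, $\varepsilon=0$ and $h(V)=O(kSN)$. For large $k$ this entropy is at most $2^kN$. Finally, add a column that occurs in no dependency, and fill it with independent random bits to make $h(V)=2^kN$. This does not affect (a). ∎

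*Proof of Proposition 2.1.* For $\alpha=1$, take two columns that determine each other. Otherwise $\rho=1/\alpha$ lies in $(0,1)$ and is quickly computable. Apply Lemma 2.3 and put

$$\Phi=\rho_0h(V)+2^{-3k}\Big(2^k\varepsilon-y+3\max\{0,\ x-2^{-k}h(V)\}\Big).$$

By Lemma 2.3(a), the expression in the large parentheses is at least $-2^{-k}\xi h(V)$. Hence $\Phi\ge\rho h(V)$ for every random row. The rows of Lemma 2.3(b) satisfy $\Phi\le\rho h(V)+1$.

The function $\Phi$ is the maximum of finitely many forms $\Phi_i=\rho_0h(V)+\sum_Ac_{i,A}h(A)$, where

$$\sum_A|c_{i,A}|\le2^{-3k}(2^{k+2}+11).$$

Fix $k$ so large that this bound is less than $\min\{\rho_0,1-\rho_0\}$.

We now remove the negative coefficients. For each $A\subseteq V$, add a column $A^*$ with the dependencies $V\to A^*$ and $A\cup\{A^*\}\to v$ for all $v\in V$. Then $h(A^*)\ge h(V)-h(A)$. Every linear random row extends with equality: regard its support as a vector space, and let $Z_{A^*}$ be a projection onto the kernel of $Z_A$.

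In $\Phi_i$, replace each term $c_{i,A}h(A)$ having $c_{i,A}<0$ by $|c_{i,A}|(h(A^*)-h(V))$. This never decreases $\Phi_i$, and it does not change $\Phi_i$ on the extended linear rows. The new coefficients are nonnegative rationals with sum at most $1$, and the coefficient of $h(V)$ is positive. Take a common denominator $p\ge\alpha$. The new forms can then be written as $\frac1p\sum_{j=1}^ph(A_{i,j})$ for suitable sets of columns, some possibly empty. Thus every random row of the enlarged system satisfies

$$\max_i\sum_{j=1}^ph(A_{i,j})\ge p\rho\,h(V),\tag{5}$$

and our linear rows satisfy the reverse inequality up to an additive $p$.

The final system consists of $p$ disjoint copies of the enlarged system, together with a column $v_{i,l}$ for each $i$ and each $1\le l\le p$. Let $C_{i,l}$ be the union, over $j$, of the set $A_{i,j+l}$ in the $j$th copy, with indices taken modulo $p$. We add dependencies saying that $v_{i,l}$ and $C_{i,l}$ determine each other.

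To prove (a), choose a uniformly random row of a table $R$, and let $Z^j$ be its part in the $j$th copy. Define

$$\bar h(A)=\sum_{j=1}^ph\big(Z_A^j\mid Z^1,\dots,Z^{j-1}\big).$$

This is a nonnegative rational combination of entropy functions of random rows of the enlarged system. A sum of such entropy functions is again one, as we see by combining independent rows column by column. Since (5) is homogeneous, it therefore holds for $\bar h$. Also $\bar h(V)=\log_2|R|$. For a suitable $i$, the chain rule now gives

$$p\log_2n\ge\sum_{l=1}^ph(C_{i,l})\ge\sum_{j=1}^p\bar h(A_{i,j})\ge p\rho\log_2|R|.$$

Hence $|R|\le n^\alpha$.

To prove (b), take $p$ independent copies of our linear row with parameter $N$, and let the entry in column $v_{i,l}$ be the tuple of entries in $C_{i,l}$. The support $R$ has $2^{p2^kN}$ rows. Each $C_{i,l}$ takes at most $2^p|R|^\rho$ values, and each whole copy takes $|R|^{1/p}\le|R|^\rho$ values. Choose $N$ maximal with $2^p|R|^\rho\le n$. Increasing $N$ by one multiplies $|R|$ by a constant, so $|R|=\Omega(n^\alpha)$. ∎

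The next lemma translates systems into graphs.

**Lemma 2.4.** *For every quickly computable $\alpha\ge1$ there is a connected graph $H_0$ with three distinguished vertices, called hubs, such that the following hold.*

*(a) There is a $C_4$-free graph $G_0$ on at most $n$ vertices that contains $\Omega(n^\alpha)$ copies of $H_0$. All these copies have the same hubs, which are pairwise nonadjacent in $G_0$.*

*(b) Suppose that any two vertices of $G$ have at most $t$ common neighbors. Fix images of the hubs in $G$, and let $d$ be the smallest of their degrees. Then there are $O_t(d^\alpha)$ embeddings of $H_0$ with these images.*

*Proof.* Take the system of Proposition 2.1. Let $\mathcal B$ consist of all singletons of $V$ and all nonempty subsets of left sides of dependencies. List the following ordered triples as $\tau_1,\dots,\tau_m$:

- $(B,C,B\cup C)$, whenever all three sets belong to $\mathcal B$;
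- $(A,A,\{v\})$, for every dependency $A\to v$.

In any table, the values in any two positions of a triple determine the value in the third.

The graph $H_0$ has hubs $z_0,z_1,z_2$. For each $B\in\mathcal B$ it has a path $P_B$, whose vertices occupy the positions $0,1,\dots,12m+8$. A vertex in position $p$ is joined to $z_{p\bmod3}$. For each triple $\tau_l=(B_0,B_1,B_2)$ there is one more vertex $u_l$, joined to the vertex in position $12l+4i$ of $P_{B_i}$ for $i=0,1,2$.

To prove (a), take a table from Proposition 2.1(b), with $n$ replaced by a small constant multiple of $n$. Keep the three hubs. For each $B$ and each value that the rows take on $B$, make a copy of $P_B$ and join it to the hubs as above. For each $l$ and each triple of values that the rows take on $\tau_l$, make a copy of $u_l$ and join it to the corresponding three path vertices. The resulting graph $G_0$ has at most $n$ vertices, and distinct rows give distinct copies of $H_0$.

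The vertices outside the paths form an independent set. So a $C_4$ would contain two path vertices with two common neighbors. Two path vertices can share a neighbor in three ways:

- They share a hub only if their positions are congruent modulo $3$.
- They share a path vertex only if their positions differ by $2$.
- They share a copy of some $u_l$ only if their positions differ by $4$ or $8$.

These cases exclude one another. In each case the common neighbor is unique. In the last case this holds because the positions determine $l$, and two values determine the third. Thus $G_0$ is $C_4$-free, and so is $H_0$.

To prove (b), let each pair of vertices of $G$ that has a common neighbor select one, uniformly and independently. Call an embedding $\psi$ *good* if, for every path $abc$ in $H_0$, the pair $\{\psi(a),\psi(c)\}$ selects $\psi(b)$. Since $H_0$ is $C_4$-free, these requirements concern distinct pairs. So each embedding is good with probability at least $t^{-|V(H_0)|^2}$. It suffices to show that, for every selection, at most $d^\alpha$ good embeddings have the given images of the hubs.

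For such embeddings, the image of a path vertex determines the images of its neighbors on the path. Indeed, each of them is selected by that image together with a hub. Thus $\psi|_{P_B}$ is determined by any one of its vertices. As $P_B$ contains a neighbor of each hub, $\psi|_{P_B}$ takes at most $d$ values.

Similarly, the images of two neighbors of $u_l$ determine $\psi(u_l)$, and $\psi(u_l)$ together with a hub selects the image of the third neighbor. The triples of the first kind therefore show that $\psi|_{P_B}$ is determined by the maps $\psi|_{P_{\{v\}}}$ with $v\in B$. The triples of the second kind then show that the tuples $(\psi|_{P_{\{v\}}})_{v\in V}$ form a table. Each tuple determines $\psi$, so Proposition 2.1(a) gives the bound $d^\alpha$. ∎

We can now deduce Theorem 1.1, whose statement we recall.

**Theorem.** *For every quickly computable $\alpha\ge1$ there is a connected graph $H$ with $\mathrm{ex}(n,H,K_4\cup C_4)=\Theta(n^\alpha)$.*

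*Proof.* Obtain $H$ from $H_0$ by adding a clique on new vertices $c_0,\dots,c_5$ and joining each hub $z_i$ to $c_i$ and $c_{i+3}$.

For the lower bound, make the same addition to $G_0$. Each new vertex has only one old neighbor, which is a hub, and the hubs are pairwise nonadjacent. As $G_0$ is $C_4$-free, it follows that every $C_4$ uses at least three new vertices. No old vertex has three new neighbors, so every $K_4$ uses four new vertices. The graph is therefore $(K_4\cup C_4)$-free. It has at most $n+6$ vertices and $\Omega(n^\alpha)$ copies of $H$.

For the upper bound, let $G$ be an $n$-vertex $(K_4\cup C_4)$-free graph. We may assume that $G$ has a clique $B$ on six vertices. Every $K_6$ has at least two vertices in $B$, since otherwise it contains a $C_4$ disjoint from $B$. Thus $B$ is a bounded cover of the kind used in [9].

Any two vertices of $G$ have at most seven common neighbors. Otherwise two of these neighbors lie outside $B$, and we obtain a $C_4$ that misses four vertices of $B$.

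It follows that $G$ has $O(1)$ copies of $K_6$. For each placement of $c_0,\dots,c_5$, there are at most $7^3$ ways to place the hubs. By Lemma 2.4(b), the rest of $H$ can be placed in $O(n^\alpha)$ ways. ∎

*Proof of Theorem 1.2.* Obtain $H$ from $H_0$ by adding $s-2$ vertices joined to all other vertices. The same addition to $G_0$ gives a $K_{s,s}$-free graph, because deleting any $s-2$ vertices from $K_{s,s}$ leaves a $C_4$. This proves the lower bound.

Now let $G$ be an $n$-vertex $K_{s,t}$-free graph. Fix the images $v_1,\dots,v_{s+1}$ of the added vertices and the hubs, in this order. Inside the common neighborhood of $v_1,\dots,v_{s-2}$, any two vertices have at most $t-1$ common neighbors. Lemma 2.4(b) therefore bounds the number of extensions by $O(\min_id(v_i)^\alpha)$.

Counting stars gives $\sum_v\binom{d(v)}s\le(t-1)\binom ns$, so $\sum_vd(v)^s=O(n^s)$. Since $\alpha\ge s(s+1)$, we conclude that

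$$\sum_{v_1,\dots,v_{s+1}}\min_id(v_i)^\alpha\le n^{\alpha-s(s+1)}\Big(\sum_vd(v)^s\Big)^{s+1}=O(n^\alpha).\qquad∎$$

*Proof of Theorem 1.3.* Take the system of Proposition 2.1, with $V=\{0,\dots,m-1\}$, and put $r=2^m-1$. A table defines an $r$-uniform hypergraph as follows. Each value in column $v$ receives its own $2^v$ vertices, and each row gives the edge formed by the vertices of its values. Two rows agree in column $v$ exactly when $2^v$ occurs in the binary expansion of the size of the intersection of their edges.

Let $\mathcal F$ consist of the $r$-uniform hypergraphs with at most three edges and no isolated vertices that do not arise from a table. Subsets of tables are tables, so Proposition 2.1(b) gives the lower bound.

Now take an $\mathcal F$-free hypergraph on $n$ vertices. Write $E\sim_vE'$ if $2^v$ occurs in the binary expansion of $|E\cap E'|$. Any three edges arise from a table. Hence each $\sim_v$ is an equivalence relation, and recording the classes of each edge gives a table with one row per edge. By Proposition 2.1(a), it suffices to show that each $\sim_v$ has at most $n$ classes.

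Let $M_v$ be the $0$–$1$ matrix of $\sim_v$. Its rank is the number of classes. For any three edges we have

$$|E\cap E'\cap E''|=\sum_v2^vM_v(E,E')M_v(E,E'').$$

For fixed $E$, the characteristic vectors of the sets $E\cap E'$ therefore have the same inner products as the vectors $(2^{v/2}M_v(E,E'))_v$. So a linear map takes the former to the latter. In particular, $M_v(E,E')$ is a linear function of the characteristic vector of $E'$, which lies in $\mathbb R^n$. Thus $M_v$ has rank at most $n$. ∎

*Proof of Proposition 1.4.* Clearly $\alpha\ge0$. If $\alpha>0$, then large $F$-free graphs contain arbitrarily many copies of $H$. Any $\lfloor n/|V(H)|\rfloor$ of these copies lie in a subgraph on $n$ vertices, so $\alpha\ge1$.

We also have $\log_2\mathrm{ex}(2^N,H,F)=\alpha N+O(1)$. Take $N$ to be a sufficiently large constant multiple of $2^k$, and examine all graphs on $2^N$ vertices. This yields an integer within distance $1$ of $2^k\alpha$ in triply exponential time. ∎
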